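\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\one}{\mathbf{1}}

\title{An Elementary Approach to the Wall and Chamber Structure\\ of a finite-dimensional Algebra}
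\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Br\"ustle, Smith and Treffinger that relate $\tau$-rigid pairs to semistable modules, chambers and maximal green sequences. The main tool is a module $B$ chosen to minimize $\dim\Hom(M,B)$. No result of tilting or $\tau$-tilting theory is assumed.
\end{abstract}

\section{Introduction}

King's stability conditions \cite{Ki} divide $\R^n$ into walls and chambers for every finite-dimensional algebra $A$ with $n$ simple modules. This decomposition supports Bridgeland's scattering diagram \cite{Br}. The same space contains the cones spanned by the $g$-vectors of the $\tau$-rigid pairs of Adachi, Iyama and Reiten \cite{AIR,DIJ}. Br\"ustle, Smith and Treffinger showed in \cite{BST} how the two structures fit together. Related results were found independently by Yurikusa \cite{Yu}, and an exposition is given in \cite{KT}.

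The arguments in \cite{BST} rest on a good deal of earlier theory. The description of the semistable modules comes from Jasso's reduction theorem \cite[Theorem 3.8]{J}. The results on chambers and green sequences use the mutation theorem of \cite{AIR} and two theorems of Demonet, Iyama and Jasso: one compares mutations with arbitrary torsion classes, and the other identifies the complex of $\tau$-rigid pairs of a $\tau$-tilting finite algebra with a sphere \cite[Theorems 3.1 and 5.4]{DIJ}. Behind these stand the Brenner--Butler theorem and the correspondence with functorially finite torsion classes. Asai \cite{As2} later treated chambers by means of $t$-structures and the Koenig--Yang correspondences.

The purpose of this paper is to prove the theorems of \cite{BST} without these results. Apart from the definition of $\tau$, we use only the snake lemma, Fitting's lemma, basic properties of projective presentations, and Morita's description of an abelian category with a projective generator.

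\subsection{Content}

Write $\theta(N)=\langle\theta,[N]\rangle$ for $\theta\in\R^n$ and a module $N$ with dimension vector $[N]$. The module $N$ is \emph{$\theta$-semistable} if $\theta(N)=0$ and $\theta(L)\le0$ for all submodules $L$. It is \emph{$\theta$-stable} if moreover $N\neq0$ and $\theta(L)<0$ for $0\ne L\subsetneq N$. Let $\D(N)$ be the set of those $\theta$ for which $N$ is $\theta$-semistable. It is a \emph{wall} if it has codimension one. The \emph{chambers} are the connected components of
\[
\mathfrak R=\R^n\setminus\overline{\textstyle\bigcup_{N\ne0}\D(N)}.
\]

The $g$-vectors of a $\tau$-rigid pair $X=(M,P)$ span a cone $\C_X$ with relative interior $\C^\circ_X$. Let $(T,P)$ be the Bongartz completion of $X$, constructed in Lemma \ref{completion}, and let $e\in\Gamma=\End_A(T)$ be the projection onto $M$. Put $C_X=\Gamma/\Gamma e\Gamma$. The following three statements are the main results of \cite{BST}.

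\begin{theorem}\label{A}
Let $X=(M,P)$ be a $\tau$-rigid pair and $\theta\in\C^\circ_X$. The $\theta$-semistable modules form a category equivalent to $\mods C_X$. The $\theta$-stable modules correspond to the simple $C_X$-modules, and up to isomorphism there are $n-|M|-|P|$ of them.
\end{theorem}

\begin{theorem}\label{B}
The assignment $X\mapsto\C^\circ_X$ is an injection from $\tau$-tilting pairs to chambers. It is a bijection if $A$ has only finitely many $\tau$-tilting pairs.
\end{theorem}

\begin{theorem}\label{C}
Each maximal green sequence in $\mods A$ is induced by a green $\D$-generic path.
\end{theorem}

We prove the first two in Section \ref{cones} and a precise form of the third in Section \ref{paths}, all over an arbitrary field. Asai \cite[Theorem 3.17]{As2} has removed the finiteness hypothesis from Theorem \ref{B}. We do not reprove that extension.

The simplification comes from Lemma \ref{key}. Given a torsion class $\T\subsetneq\Fac M$, choose a non-zero $B\in\Fac M\cap\T^\perp$ for which $\dim\Hom(M,B)$ is least. Then only one indecomposable summand of $M$ maps non-trivially to $B$. For $\T=0$ this shows that $g$-vectors are linearly independent, which underlies the count in Theorem \ref{A}. For general $\T$ it finds a wall leading from a given chamber towards $\T$, and this replaces the mutation theorem and both theorems of \cite{DIJ}. The equivalence in Theorem \ref{A} is obtained by writing down a projective generator.

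\subsection{Credits}

The functor $\E$ and the completions in Lemma \ref{completion} follow Derksen and Fei \cite[Section 5]{DF}, who adapt a construction of Bongartz \cite{Bo}. Lemma \ref{torsion} is known from \cite{AS,BST,DIRRT}, and the statement of Corollary \ref{indep} from \cite{AIR}. Lemma \ref{signs} and the passage from cones to chambers follow \cite{BST,Yu}. The projective generator is known as a consequence of Jasso's theorem and is used, for instance, in \cite{BM}. We verify its properties directly and deduce the equivalence, using the Wakamatsu-type argument of \cite{AIR}.

Modules that receive maps from a single summand of $M$ occur in Asai's work on semibricks \cite{As1}, which extends \cite[Theorem 4.1]{DIJ}. Proposition \ref{descent} is a form of \cite[Theorem 3.1(a)]{DIJ}, and Lemma \ref{crossing} is close to the upper and lower chambers of Igusa and Todorov \cite{IT}. What we have not seen elsewhere is the minimization in Lemma \ref{key} and the derivation of the three theorems from it.

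\section{Preliminaries}\label{prelim}

Let $A=P(1)\oplus\dots\oplus P(n)$ be a basic finite-dimensional algebra over a field. Modules are finite-dimensional, and $\hom$ denotes the dimension of $\Hom=\Hom_A$. We put $[N]=(\hom(P(i),N))_i$, which for a bound quiver algebra is the usual dimension vector. The class $\Fac M$ consists of the quotients of the modules $M^l$. For a module or a class of modules $\T$, we write $\T^\perp=\{N:\Hom(\T,N)=0\}$. A \emph{torsion class} is a class $\T$ closed under quotients and extensions. Each module then has a largest submodule in $\T$, and the quotient by it lies in $\T^\perp$.

A \emph{presentation} $X$ is a morphism $d\colon R\to Q$ of projective modules. Its \emph{$g$-vector} is $g^X=g^Q-g^R$, where $g^Q$ lists the multiplicities of the $P(i)$ in $Q$. Let $M$ be the cokernel of $d$, and define $\E(X,N)$ by the exact sequence
\[
0\to\Hom(M,N)\to\Hom(Q,N)\to\Hom(R,N)\to\E(X,N)\to0.
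\]
Counting dimensions gives the formula of \cite{AR},
\begin{equation}\label{euler}
g^X(N)=\hom(M,N)-\dim\E(X,N).
\end{equation}
For $L\subseteq N$ the snake lemma gives an exact sequence
\begin{equation}\label{six}
\Hom(M,N)\to\Hom(M,N/L)\to\E(X,L)\to\E(X,N)\to\E(X,N/L)\to0.
\end{equation}
In particular $\E(X,-)$ is right exact.

We identify a pair $(M,P)$, with $P$ projective, with the direct sum of the minimal presentation of $M$ and $P\to0$. Every presentation is the direct sum of such a pair and an isomorphism. We discard the isomorphism, since it affects neither the cokernel, nor $\E$, nor the $g$-vector. Let $D$ be the vector space dual and $\nu$ the Nakayama functor. By definition $\tau M$ is the kernel of $\nu$ applied to the minimal presentation of $M$. Since $\Hom(N,\nu Q)\cong D\Hom(Q,N)$ for projective $Q$, the pair $X=(M,P)$ satisfies
\[
\E(X,N)\cong D\Hom(N,\tau M)\oplus\Hom(P,N).
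\]
So the definition of \cite{AIR} takes the following form.

\begin{defi}
A pair $X=(M,P)$ is \emph{$\tau$-rigid} if $\E(X,M)=0$. It is \emph{$\tau$-tilting} if in addition $|M|+|P|=n$, and \emph{almost $\tau$-tilting} if instead $|M|+|P|=n-1$. Here $|\cdot|$ counts non-isomorphic indecomposable summands.
\end{defi}

Pairs are taken up to isomorphism, and repeated summands are deleted. For a $\tau$-rigid pair $X=(M,P)$ we set
\[
\U_X=\{N:\E(X,N)=0\},\qquad \W_X=\U_X\cap M^\perp,
\]
and we write $tN$ for the sum of the images of all morphisms $M\to N$.

\begin{lem}\label{torsion}
Let $X=(M,P)$ be $\tau$-rigid.
\begin{enumerate}
\item[(a)] $\Fac M\subseteq\U_X$, and both are torsion classes.
\item[(b)] $N/tN\in M^\perp$ for every $N$. Hence $N/tN\in\W_X$ for $N\in\U_X$.
\item[(c)] $\W_X$ is closed under kernels and cokernels.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{six}, $\U_X$ is a torsion class. It contains $M$, hence $\Fac M$. Thus $\E(X,tN)=0$, so the map $\Hom(M,N)\to\Hom(M,N/tN)$ is surjective. This map is zero by the definition of $tN$, which proves (b). It follows that $\Fac M=\{N:\Hom(N,M^\perp)=0\}$, and this is a torsion class. Finally, $\W_X$ consists of the modules on which $\Hom(Q,-)\to\Hom(R,-)$ is invertible. Both functors are exact, which gives (c).
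\end{proof}

\section{Cones, semistable modules and chambers}\label{cones}

\subsection{The cone of a $\tau$-rigid pair}

We begin with the lemma on which the paper depends.

\begin{lem}\label{key}
Let $X=(M,P)$ be $\tau$-rigid and let $\T\subsetneq\Fac M$ be a torsion class. There is a module $B\in\Fac M\cap\T^\perp$ such that $\Hom(M_j,B)\ne0$ for exactly one indecomposable summand $M_j$ of $M$.
\end{lem}

\begin{proof}
As $M\notin\T$, some non-zero quotient of $M$ lies in $\T^\perp$. Among the non-zero modules of $\Fac M\cap\T^\perp$, choose $B$ with $\hom(M,B)$ minimal.

Take a non-zero morphism $\varphi\colon M_j\to B$, with kernel $K$, and put $N=M_j/tK$. This module is an extension of $\im\varphi\subseteq B$ by $K/tK\in M^\perp\subseteq\T^\perp$. So $N$ is also a non-zero module of $\Fac M\cap\T^\perp$. Consider the maps
\[
\Hom(M,M_j)\longrightarrow\Hom(M,N)\longrightarrow\Hom(M,B)
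\]
induced by $\varphi$. The first is surjective because $\E(X,tK)=0$. The second is injective because $K/tK\in M^\perp$, and therefore bijective by the choice of $B$. Hence every morphism $M\to B$ factors through $\varphi$.

If $\psi\colon M_i\to B$ is also non-zero, we obtain $\psi=\varphi u$ and, by symmetry, $\varphi=\psi v$. Then $\varphi=\varphi uv$, so $uv$ is not nilpotent. By Fitting's lemma it is an automorphism of $M_j$. Thus $M_j$ is a summand of $M_i$, and $i=j$.
\end{proof}

\begin{ex}
For the quiver $1\to2$, take $M=P(1)\oplus S(1)$ and $\T=0$. Then $\hom(M,P(1))=1$ and $\hom(M,S(1))=2$, so $B=P(1)$. Minimizing the dimension of $B$ would not work, since both summands map onto $S(1)$.
\end{ex}

Let $X_1,\dots,X_s$ be the indecomposable summands of $X$, each of the form $(M_i,0)$ or $(0,P_i)$. We call $g^{X_1},\dots,g^{X_s}$ the \emph{$g$-vectors of $X$}. Their non-negative linear combinations form $\C_X$, and those with all coefficients positive form $\C^\circ_X$. For $X=0$ both sets are $\{0\}$.

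\begin{cor}\label{indep}
The $g$-vectors of a $\tau$-rigid pair $X=(M,P)$ are linearly independent. If $X$ is $\tau$-tilting, then $\W_X=0$ and $\U_X=\Fac M$, and this class determines $X$.
\end{cor}

\begin{proof}
If $M=0$, the $g$-vectors are the negatives of distinct standard basis vectors. Otherwise apply Lemma \ref{key} with $\T=0$. Since $B\in\U_X$, formula \eqref{euler} gives $g^{X_i}(B)\ne0$ for exactly one index $i$. That summand occurs in no linear relation, so we may delete it and conclude by induction.

Let $X$ be $\tau$-tilting. For $N\in\W_X$, the vector $[N]$ is orthogonal to a basis of $\R^n$ by \eqref{euler}. So $\W_X=0$, and $\U_X=\Fac M$ by Lemma \ref{torsion}. If $Y$ is $\tau$-tilting with the same torsion class, then $X\oplus Y$ is $\tau$-rigid. It has at most $n$ distinct indecomposable summands, so $X=Y$.
\end{proof}

\begin{lem}\label{completion}
Every $\tau$-rigid pair $X=(M,P)$ is a summand of $\tau$-tilting pairs $X^+=(M^+,P)$ and $X^-=(M^-,P^-)$ with $\Fac M^+=\U_X$ and $\Fac M^-=\Fac M$.
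\end{lem}

\begin{proof}
Write $X$ as $d\colon R\to Q$. For each $i$, choose $v\colon R^a\to P(i)$ and $u\colon P(i)\to Q^b$ whose components are bases of $\Hom(R,P(i))$ and $\Hom(P(i),Q)$. Define presentations
\[
Y_i\colon\ R^a\xrightarrow{\binom{d^a}{v}}Q^a\oplus P(i),
\qquad
Z_i\colon\ R^b\oplus P(i)\xrightarrow{(d^b\ \,u)}Q^b,
\]
where $d^a$ is the direct sum of $a$ copies of $d$. Put $X^+=X\oplus\bigoplus_iY_i$ and $X^-=X\oplus\bigoplus_iZ_i$. Since $g^{Y_i}=ag^X+g^{P(i)}$ and $g^{Z_i}=bg^X-g^{P(i)}$, the $g$-vectors of each of $X^\pm$ span $\R^n$. By Corollary \ref{indep}, these pairs are $\tau$-tilting as soon as they are $\tau$-rigid.

The space $\E(Y_i,N)$ is a quotient of $\E(X,N)^a$, so $\U_{X^+}=\U_X$. The cokernel $L$ of $Y_i$ fits in an exact sequence $P(i)\to L\to M^a\to0$, so $\E(X,P(i))\to\E(X,L)$ is surjective. This map is zero, because each component of $v$ factors through $d$ once it is composed with $P(i)\to L$. Thus $L\in\U_X$. Hence $X^+$ is $\tau$-rigid, and $\Fac M^+=\U_X$ by Corollary \ref{indep}. If $P'\to0$ is a summand of $Y_i$, then $P'$ is a summand of $R^a$ killed by $d^a$. The kernel of a minimal presentation lies in the radical, so $P'\in\add P$. Therefore $X^+$ has the form $(M^+,P)$.

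The cokernel of $Z_i$ is a quotient of $M^b$, so $\Fac M^-=\Fac M$. Let $N\in\Fac M$. Any morphism $P(i)\to N$ lifts along an epimorphism $M^l\to N$, so by the choice of $u$ it factors through $P(i)\to Q^b\to M^b$. In other words, it equals $hu$ for some $h\colon Q^b\to N$ with $hd^b=0$. Together with $\E(X,N)=0$, this gives $\E(Z_i,N)=0$. Hence $X^-$ is $\tau$-rigid.
\end{proof}

The pairs $X^\pm$ are unique by Corollary \ref{indep}, and $X^+$ is the \emph{Bongartz completion} of $X$.

\subsection{From cones to semistable modules}

For $\theta\in\R^n$, let $\T_\theta$ consist of the modules all of whose quotients $N$ satisfy $\theta(N)\ge0$, as in \cite{BKT,Br}. This is a torsion class, because a quotient of an extension is an extension of quotients.

\begin{lem}\label{signs}
Let $X=(M,P)$ be $\tau$-rigid and $\theta\in\C^\circ_X$.
\begin{enumerate}
\item[(a)] We have $\theta(N)\ge0$ for $N\in\U_X$ and $\theta(N)\le0$ for $N\in M^\perp$. In both cases equality holds precisely when $N\in\W_X$.
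\item[(b)] $\W_X$ is the category of $\theta$-semistable modules, and $\T_\theta=\U_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by adding the formulas \eqref{euler} for the summands of $X$ with positive coefficients. As $M^\perp$ is closed under submodules, the modules in $\W_X$ are semistable. Conversely, if $N$ is semistable, then $\theta(tN)\le0$ forces $tN\in\W_X\cap\Fac M=0$. So $N\in M^\perp$, and $\theta(N)=0$ gives $N\in\W_X$. Part (a) also gives $\U_X\subseteq\T_\theta$. If $N\in\T_\theta$, then $\theta(N/tN)\ge0$, so $N/tN\in\W_X$ and $N\in\U_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{signs} the category in question is $\W_X$. Put $T=M^+$ and $G=T/tT\in\W_X$. Since $\E(X^+,-)$ vanishes on $\Fac T=\U_X$, sequence \eqref{six} shows:
\begin{equation}\label{lift}
\text{morphisms from $T$ lift along every epimorphism whose kernel is in $\U_X$.}
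\end{equation}
For $N\in\W_X$ we have $\Hom(G,N)=\Hom(T,N)$. So $G$ is projective in the abelian category $\W_X$ by \eqref{lift}. Every object of $\W_X$ is a quotient of some $G^l$, because $\W_X\subseteq\Fac T$. By Morita theory, $\Hom(G,-)$ is an equivalence $\W_X\to\mods\End(G)$.

The algebra homomorphism $\Gamma=\End(T)\to\End(G)=\Hom(T,G)$ is surjective by \eqref{lift}, and its kernel is $\Hom(T,tT)$. We claim that this kernel is $\Gamma e\Gamma$, the ideal of endomorphisms factoring through $\add M$. Such an endomorphism certainly has image in $tT$. For the converse, take the epimorphism $\pi\colon M^l\to tT$ whose components are a basis of $\Hom(M,tT)$. Then $\Hom(M,\pi)$ is surjective and $\E(X,M^l)=0$, so $\ker\pi\in\U_X$ by \eqref{six}. By \eqref{lift}, every morphism $T\to tT$ factors through $\pi$. Thus $\End(G)\cong C_X$.

The simple $C_X$-modules are indexed by the indecomposable summands of $T$ that are not summands of $M$. Their number is $|T|-|M|=n-|P|-|M|$. Finally, a submodule $L$ of a semistable module is semistable exactly when $\theta(L)=0$. So the stable modules are the simple objects of $\W_X$.
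\end{proof}

In particular, if $X$ is almost $\tau$-tilting, then $\W_X$ has a unique simple object $S$, and every object of $\W_X$ is filtered by copies of $S$. The set $\D(S)$ contains $\C^\circ_X$, so it is a wall.

\subsection{From cones to chambers}

We now apply Lemma \ref{key} to an arbitrary torsion class.

\begin{prop}\label{descent}
Let $X=(M,P)$ be $\tau$-tilting and let $\T\subsetneq\Fac M$ be a torsion class. Then $X$ has an almost $\tau$-tilting summand $Y=(M',P)$ with
\[
\T\subseteq\Fac M'\subsetneq\Fac M=\U_Y.
\]
\end{prop}

\begin{proof}
Take $B$ and $M_j$ from Lemma \ref{key}, and obtain $Y$ by deleting $M_j$. Then $0\ne B\in\W_Y$, so $B\in\Fac M\setminus\Fac M'$. The simple object $S$ of $\W_Y$ is both a quotient and a submodule of $B$. Hence $S\in\Fac M\cap\T^\perp$, and so $\W_Y\subseteq\Fac M\cap\T^\perp$.

By Lemma \ref{torsion}, each $N\in\U_Y$ has a submodule $N'\in\Fac M'$ with $N/N'\in\W_Y$. This gives $\U_Y\subseteq\Fac M$, and the reverse inclusion is clear. If $N\in\T$, then $N/N'\in\T\cap\T^\perp=0$, so $N\in\Fac M'$.
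\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $X=(M,P)$ be $\tau$-tilting. The set $\C^\circ_X$ is open and convex. By Theorem \ref{A} it meets no $\D(N)$ with $N\neq0$, so it lies in $\mathfrak R$. Each point of its boundary lies in $\C^\circ_Y$ for a proper summand $Y$ of $X$, and so admits a stable module by the same theorem. Hence $\C^\circ_X$ is open and closed in $\mathfrak R$, that is, a chamber. For $\theta$ in this chamber we have $\T_\theta=\U_X$, which determines $X$. This proves injectivity.

Suppose that there are finitely many $\tau$-tilting pairs, and let $\theta\in\mathfrak R$. Choose a $\tau$-tilting pair $X=(M,P)$ with $\Fac M$ minimal subject to $\T_\theta\subseteq\Fac M$. Such a pair exists because $\Fac A=\mods A$. Then $\T_\theta=\Fac M$, since otherwise Proposition \ref{descent} would give a pair $Y^-$ contradicting minimality.

We claim that $\xi=\theta$ satisfies
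\begin{equation}\label{separate}
\xi(N)>0\ \text{ for }0\ne N\in\Fac M,\qquad \xi(N)<0\ \text{ for }0\ne N\in M^\perp.
\end{equation}
The first inequality holds because a module $N\in\T_\theta$ with $\theta(N)=0$ is semistable. If the second failed for $N$, the maximum of $\theta$ on the submodules of $N$ would be attained at some $L\ne0$, and $L$ would lie in $\T_\theta\cap M^\perp=0$.

By Lemma \ref{signs}(a), $\xi=g^X$ also satisfies \eqref{separate}. Hence so does every $\xi$ on the segment from $g^X$ to $\theta$. No $N\ne0$ is semistable for such a $\xi$: either $tN\ne0$ and $\xi(tN)>0$, or $N\in M^\perp$ and $\xi(N)<0$. The segment therefore avoids the boundary of $\C_X$, and $\theta\in\C^\circ_X$.
\end{proof}

\section{Green $\D$-generic paths}\label{paths}

\begin{defi}[{\cite{Br,BST}}]
A smooth path $\gamma\colon[0,1]\to\R^n$ with endpoints in chambers is \emph{$\D$-generic} if, for each $t$, the non-zero $\gamma(t)$-semistable modules $N$ have proportional dimension vectors and satisfy $\langle\gamma'(t),[N]\rangle\ne0$. It is \emph{green} if these numbers are all positive. A \emph{maximal green sequence} is a chain of torsion classes $0=\T_0\subsetneq\dots\subsetneq\T_r=\mods A$ that admits no proper refinement.
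\end{defi}

We cross every wall in the direction $\one=(1,\dots,1)$. Such a crossing is automatically green, since $\one(N)>0$ for all $N\ne0$.

\begin{lem}\label{crossing}
Let $X=(M,P)$ be almost $\tau$-tilting. For small $\varepsilon>0$ we have $g^X+\varepsilon\one\in\C^\circ_{X^+}$ and $g^X-\varepsilon\one\in\C^\circ_{X^-}$.
\end{lem}

\begin{proof}
Let $S$ be the simple object of $\W_X$. The $g$-vectors of $X$ span the hyperplane orthogonal to $[S]$. Let $h^\pm$ be the remaining $g$-vector of $X^\pm$. Since $S\in\U_X=\Fac M^+$ and $S\in M^\perp=(M^-)^\perp$, Lemma \ref{signs}(a) for $X^\pm$ gives $h^+(S)>0>h^-(S)$. Therefore $\pm\one$ is a positive multiple of $h^\pm$ plus a linear combination of the $g$-vectors of $X$. For small $\varepsilon$, all coordinates of $g^X\pm\varepsilon\one$ in the basis given by $X^\pm$ are positive.
\end{proof}

The following is the precise form of Theorem \ref{C}.

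\begin{theorem}
Let $0=\T_0\subsetneq\dots\subsetneq\T_r=\mods A$ be a maximal green sequence. There are a green $\D$-generic path $\gamma$ from $-\one$ to $\one$ and times $0<t_1<\dots<t_r<1$ such that
\begin{enumerate}
\item $\gamma$ crosses a wall at each $t_i$ and lies in a chamber at all other times;
\item $\T_{\gamma(t)}=\T_i$, where $i$ is the number of indices $j$ with $t_j\le t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $i\geq1$ and that $\T_i$ is the torsion class of a $\tau$-tilting pair. This holds for $i=r$, with the pair $(A,0)$. Apply Proposition \ref{descent} with $\T=\T_{i-1}$. As the chain cannot be refined, we obtain an almost $\tau$-tilting pair $Y_i$ such that $Y_i^-$ has torsion class $\T_{i-1}$ and $\U_{Y_i}=\T_i$. By descending induction, each $\T_i$ belongs to a $\tau$-tilting pair, which is unique by Corollary \ref{indep}. Let $\mathfrak C_i$ be its chamber. Then $Y_i^-$ and $Y_i^+$ have chambers $\mathfrak C_{i-1}$ and $\mathfrak C_i$. The pairs at the two ends are $(0,A)$ and $(A,0)$, so $-\one\in\mathfrak C_0$ and $\one\in\mathfrak C_r$.

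By Lemma \ref{crossing}, a short segment through $g^{Y_i}$ in the direction $\one$ passes from $\mathfrak C_{i-1}$ to $\mathfrak C_i$, and only the point $g^{Y_i}$ lies outside these chambers. The chambers are open and convex. We can therefore join $-\one$, these $r$ segments and $\one$, by arcs inside the chambers, into a smooth path $\gamma$ with $\gamma(t_i)=g^{Y_i}$ and $\gamma'(t_i)=\one$.

The modules that are semistable at time $t_i$ are filtered by the simple object $S$ of $\W_{Y_i}$. So their dimension vectors are proportional, and $\gamma(t_i)$ lies on the wall $\D(S)$. Thus $\gamma$ is $\D$-generic and green, and the first assertion holds. By Lemma \ref{signs}(b), $\T_\theta=\T_i$ both for $\theta\in\mathfrak C_i$ and for $\theta=g^{Y_i}$. This is the second assertion.
\end{proof}

\end{document}
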